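\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Open Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\DSig}{D_{\Sigma}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{One scalar is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq\R^n$ be a closed set whose Hausdorff dimension is larger than its topological dimension. Fornasiero, Hieronymi and Walsberg showed that $A$, order, addition and multiplication by all real scalars together define every compact set. We show that a single scalar is enough, and that the scalars which fail form a set of Hausdorff dimension zero. This is optimal: the set of failing scalars can be comeager, and can contain a field of positive measure for any prescribed zero-dimensional gauge. This answers a question of those authors. The main tool is a projection theorem for the moment curve in which the parameter ranges over an arbitrary set of positive dimension.
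\end{abstract}

\maketitle

\section{Introduction}

We determine how much linear structure must be added to a fractal before it generates every compact set. The problem comes from the study of tameness in expansions of $(\R,<,+)$, but most of the work lies in fractal geometry. We therefore state the results first in geometric terms, and then turn to their model-theoretic side.

\subsection*{For metric geometers}
Let $K$ be a subfield of $\R$ and $A\subseteq\R^n$. Start from $A$, the points of $\R$ and the half-plane $\{x<y\}$, and close under boolean operations, cartesian products and images under $K$-linear maps. As in \cite{FHW}, we write $\mathfrak M_K(A)$ for the resulting collection. It \textbf{avoids a compact set} if some compact subset of some $\R^k$ is missing from it. By a \textbf{fractal} we mean a nonempty closed set $A\subseteq \R^n$ whose Hausdorff dimension $\dim_H A$ is larger than its topological dimension $\dim_T A$.

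The main theorem of Fornasiero, Hieronymi and Walsberg \cite[Theorem A]{FHW} says that $\mathfrak M_\R(A)$ contains all compact sets whenever $A$ is a fractal. Some scalars are needed, since $\mathfrak M_\Q(A)$ avoids a compact set when $A$ is the middle-thirds Cantor set. For this set and its relatives any irrational scalar will do; see \cite[Corollary 3.10]{FHW} and \cite{BH}. So we ask:
\begin{center}
\emph{How many scalars does an arbitrary fractal need, and which ones?}
\end{center}
Put
\[
\Exc(A):=\{\lambda\in\R \ :\ \mathfrak M_{\Q(\lambda)}(A)\text{ avoids a compact set}\}.
\]

\begin{thmA}
If $A\subseteq\R^n$ is a fractal, then $\Exc(A)$ has Hausdorff dimension zero. In particular, $\mathfrak M_K(A)$ contains all compact sets for every subfield $K\subseteq\R$ of positive Hausdorff dimension.
\end{thmA}

\noindent Thus every set of positive dimension contains a scalar which, by itself, does the work of the whole real field.

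Neither assertion can be improved in terms of size. A \textbf{zero-dimensional gauge} is a nondecreasing $h:\R_{>0}\to\R_{>0}$ such that, as $\rho\to0$, we have $h(\rho)\to0$ and $h(\rho)/\rho^{s}\to\infty$ for every $s>0$. Let $\Cal H^h$ be the associated Hausdorff measure.

\begin{thmB}
For every zero-dimensional gauge $h$ there are a compact $E\subseteq\R$ with $\dim_TE=0$ and $\dim_HE=1$, and a $\sigma$-compact subfield $K\subseteq\R$ with $\Cal H^h(K)>0$, such that $\mathfrak M_K(E)$ avoids a compact set. Moreover $\Exc(E)$ is comeager.
\end{thmB}

\noindent Open Question 5.9 of \cite{FHW} asks whether a fractal can avoid a compact set over an uncountable field. Theorem B shows that it can.

The proof in \cite{FHW} applies Marstrand's theorem, which needs the whole Grassmannian. With one scalar only algebraic curves of projections are available, and we must handle very thin subsets of such a curve. For $x=(x_0,\dots,x_{k-1})\in\R^k$ let
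\[
\pi_\lambda(x):=x_0+x_1\lambda+\dots+x_{k-1}\lambda^{k-1}.
\]
A \textbf{sumset} of $Y\subseteq\R$ is a set of the form $Y+\dots+Y$.

\begin{thmC}
For all $0<\eta,\kappa\le 1$ there is $k_0$ with the following property. If $k\geq k_0$ and $X\subseteq\R^k$ is compact with $\dim_HX>\eta k$, then for all $\lambda$ outside a set of Hausdorff dimension at most $\kappa$, some sumset of $\pi_\lambda(X)$ has interior.
\end{thmC}

\noindent It follows that a compact subset of $\R$ of positive Hausdorff dimension generates $\R$ as a $\Z[\lambda]$-module for all $\lambda$ outside a set of dimension zero.

\subsection*{For logicians}
Let $\Cal M_K$ be the ordered $K$-vector space $\R$. Then $\mathfrak M_K(A)$ consists of the sets definable with parameters in $(\Cal M_K,A)$. Theorem A therefore says that $(\R,<,+,A,x\mapsto\lambda x)$ defines all compact sets for all $\lambda$ outside a set of dimension zero. An expansion of $(\R,<,+)$ is \textbf{type A} if it does not define a somewhere dense subset of $\R$ together with an ordering of that set of order type $\omega$. The next theorem uses no scalars and moves the problem to the line.

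\begin{thmD}
A type A expansion of $(\R,<,+)$ that defines a fractal also defines a compact nowhere dense $E\subseteq\R$ such that $\dim_HE^p>0$ for some $p$.
\end{thmD}

\noindent This yields an exact criterion for the theorem of \cite{FHW} to hold over an uncountable field.

\begin{thmE}
The following are equivalent for an uncountable subfield $K\subseteq\R$.
\begin{enumerate}
\item $(\Cal M_K,A)$ defines all compact sets for every fractal $A$.
\item Whenever $E\subseteq\R$ is compact and $\dim_HE^p>0$ for some $p$, there are $\lambda_1,\dots,\lambda_k\in K$ such that $\lambda_1E+\dots+\lambda_kE$ has interior.
\end{enumerate}
\end{thmE}

Hieronymi and Walsberg \cite{HW2} studied fractals in the absence of scalars. There the conclusion is necessarily weaker: under an additional hypothesis on the fractal they define a copy of the monadic second order structure of one successor. Theorem D relies on their work \cite{HW1,HW2}, and through it on Hieronymi and Miller \cite{HM}.

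We now sketch the proof of Theorem C. Regard $x$ as a polynomial. We record the amount of information contained in its $j$th Taylor coefficient at $\lambda$, known to precision $\delta^{t_j}$, simultaneously for all $j$. In the limit $\delta\to0$ this gives a submodular function $F(t_0,\dots,t_{k-1})$, which we study along the profiles $t_j=a-jr$. When the parameter set branches at scale $\delta^r$, Bourgain's projection theorem forces the partial derivatives of $F$ to be sorted, with nearly all of them close to $0$ or $1$. Nothing of the kind holds at the other scales. For all $r$, however, submodularity makes these derivatives behave like a density of particles, with $r$ as time and $j$ as velocity, and so their sum cannot oscillate rapidly in $a$. Together these facts increase the density of information by a fixed amount each time $r$ is multiplied by a large constant. The gain does not depend on $k$, so for large $k$ we can iterate until the density is nearly one.

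Several ideas here are borrowed. The use of projections of cartesian powers is due to Edgar and Miller \cite{EM} and was brought to this problem in \cite{FHW}. The one deep geometric input is Bourgain's theorem \cite{Bo}, in the form given by He \cite{He}. That theorem can be iterated directly when a fresh scalar may be chosen at each step; the difficulty in Theorem C is that the same $\lambda$ must be used throughout. For Lebesgue almost every parameter, sharp projection theorems along non-degenerate curves were proved by Gan, Guo and Wang \cite{GGW} and by Jeon and Oh \cite{JO}; see Harris \cite{Ha} for an exceptional set estimate in $\R^3$. Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} obtain sharp theorems for fractal sets of directions under a local non-concentration hypothesis. That hypothesis excludes long gaps between scales, which we must allow. Combining a lossless estimate with a small gain for anisotropic boxes is in the spirit of B\'enard and He \cite{BeH}. Lemma~\ref{regular} uses a device from discrete convex analysis \cite{Mu}, Lemma~\ref{greedy} is a form of Edmonds' greedy algorithm \cite{Ed}, and Lemma~\ref{average} adapts the velocity averaging method of kinetic theory \cite{DLM,LPT}. The set $E$ in Theorem B is a variant of the Erd\H os--Volkmann construction \cite{EV}.

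The paper is arranged as follows. Section 2 collects the results we quote, and Section 3 proves Theorem D. Section 4 is about submodular functions and is applied in Section 5 to prove Theorem C. Theorems A and E are deduced in Section 6, and Theorem B is proved in Section 7.

\section{Prerequisites}

\subsection*{Notation}
Throughout, $\Cal R$ is an expansion of $(\R,<,+)$, and `definable' allows parameters. The fiber of $C\subseteq\R^{d+1}$ over $x\in\R^d$ is $C_x$. Lebesgue measure of $S\subseteq\R$ is $|S|$. Logarithms are to base $2$, and $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$. We use Frostman's lemma, the mass distribution principle and the product inequalities for Hausdorff dimension as in \cite{Fa}. Results of \cite{FHW,HW1,HW2} are numbered as in the arXiv versions, for \cite{FHW} that of December 2016.

\subsection*{Definable sets}
A set is \textbf{$\omega$-orderable} if it is definable and is finite or has a definable ordering of type $\omega$. The class of such sets is closed under products, definable subsets and images under definable maps. It contains the set of endpoints of the bounded complementary intervals of any compact definable subset of $\R$; see \cite[Section 3]{FHW} and \cite{HW1}.

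\begin{fact}\label{wild}
\begin{enumerate}
\item If $\Cal R$ defines all compact sets, then $\Cal R$ is not type A. The converse holds if $\Cal R$ expands $\Cal M_K$ with $K$ uncountable \cite[Theorem 3.9 and Theorem C]{FHW}.
\item If $C,C'$ are $\omega$-orderable dense subsets of $(0,1)$ with $(C-C)\cap(C'-C')=\{0\}$, then $\Cal R$ defines all compact sets \cite[Lemma 3.7]{BH}.
\end{enumerate}
\end{fact}

A set is $\DSig$ if it is the union of a definable family $(X_{r,s})_{r,s>0}$ of compact sets that increases with $r$ and decreases with $s$. Definable boolean combinations of closed sets are $\DSig$, and so are coordinate projections of $\DSig$ sets. If $C\subseteq\R^{d+1}$ is $\DSig$, then so is $\{x: C_x\text{ has interior}\}$. See \cite[Section 2]{FHW}. We say that $\Cal R$ is \textbf{field-type} if some interval with its usual order carries definable operations making it isomorphic to $(\R,<,+,\cdot)$.

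\begin{fact}\label{typeA}
Let $\Cal R$ be type A, let $A$ be a nonempty $\DSig$ set, and let $f$ be a definable real-valued function on a definable open set.
\begin{enumerate}
\item If $A$ has no interior, then it is nowhere dense and Lebesgue null \cite[Theorem D]{FHW}.
\item $\dim_TA$ is the largest $d$ such that some coordinate projection of $A$ to $\R^d$ has interior \cite[Proposition 5.7]{FHW}.
\item If $f$ is semicontinuous, then it is continuous on a dense open set \cite[Corollary 5.3]{FHW}.
\item If $\Cal R$ is not field-type and $f$ is continuous, then $f$ is locally affine on a dense open set \cite[Theorem A]{HW1}.
\item If $\Cal R$ is field-type and $A$ is bounded, then the Assouad dimension of $A$, and hence $\dim_HA$, equals $\dim_TA$ \cite[Theorem 5.1]{HW2}.
\end{enumerate}
\end{fact}

\begin{fact}\label{FM}
Let $K$ be a subfield of $\R$ and $E\subseteq\R$. If $T(E^k)$ is nowhere dense for all $k$ and all $K$-linear $T:\R^k\to\R$, then $(\Cal M_K,E)$ avoids a compact set.
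\end{fact}

\noindent Indeed, $\Cal M_K$ is o-minimal and its definable functions are piecewise translates of $K$-linear maps. By Friedman and Miller \cite[Theorem A]{FM}, every subset of $\R$ definable in $(\Cal M_K,E)$ has interior or is nowhere dense. So this structure is type A, and Fact~\ref{wild}(1) applies.

\subsection*{Projections and partitions}
Let $N_\delta$ denote the $\delta$-covering number. The following is Bourgain's projection theorem \cite{Bo}, as in the planar case of \cite[Theorem 1]{He}.

\begin{fact}\label{bourgain}
For $0<\alpha<2$ and $\kappa>0$ there is $\epsilon>0$ such that the following holds for all small $\delta$. Let $A$ be a subset of the unit disc and $\sigma$ a probability measure on the lines through the origin. Suppose that $\delta^{-\alpha+\epsilon}\le N_\delta(A)\le\delta^{-\alpha-\epsilon}$, and that for all $\rho\geq\delta$ and all balls $B$, $B'$ of radius $\rho$ in the respective spaces,
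\[
N_\delta(A\cap B)\le\delta^{-\epsilon}\rho^\kappa N_\delta(A),\qquad \sigma(B')\le\delta^{-\epsilon}\rho^\kappa .
\]
Then for all lines $L$ outside a set of $\sigma$-measure at most $\delta^\epsilon$, and all $A'\subseteq A$ with $N_\delta(A')\geq\delta^\epsilon N_\delta(A)$, the orthogonal projection of $A'$ to $L$ has $\delta$-covering number at least $\delta^{-\alpha/2-\epsilon}$.
\end{fact}

If $\Cal P$ is a partition, then $\Cal P(x)$ is the atom containing $x$.

\begin{lem}\label{partitions}
Let $\mu$ be a probability measure, let $\Cal P,\Cal P',\Cal Q$ be finite measurable partitions, and let $\tau>0$.
\begin{enumerate}
\item If each atom of $\Cal Q$ meets at most $M$ atoms of $\Cal P$, then $\mu(\Cal P(x))>\tau\mu(\Cal Q(x))$ outside a set of measure at most $\tau M$.
\item If $\Cal P$ and $\Cal P'$ refine $\Cal Q$, then $\mu(\Cal P(x)\cap\Cal P'(x))\,\mu(\Cal Q(x))>\tau\mu(\Cal P(x))\,\mu(\Cal P'(x))$ outside a set of measure at most $\tau$.
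\end{enumerate}
\end{lem}

\begin{proof}
Fix an atom $Q$ of $\Cal Q$ of positive measure. In (1), the exceptional points of $Q$ lie in at most $M$ sets of measure at most $\tau\mu(Q)$. In (2), they lie in sets $P\cap P'$ of measure at most $\tau\mu(P)\mu(P')/\mu(Q)$ with $P,P'\subseteq Q$, and these bounds add up to at most $\tau\mu(Q)$. Now sum over $Q$.
\end{proof}

\section{Fractals on the line}

In this section $\Cal R$ is type A. We first show that, in the absence of a field, a nowhere dense compact set is generically a union of pieces of hyperplanes.

\begin{lem}\label{lamination}
Suppose that $\Cal R$ is not field-type. Let $d\geq 1$ and let $C\subseteq\R^{d+1}$ be compact, definable and without interior. Then there is a definable dense open $U\subseteq\R^d$ such that
\begin{enumerate}
\item $C_x$ is nowhere dense for all $x\in U$,
\item if $B\subseteq U$ is an open box, $x_0\in B$ and $y_0\in C_{x_0}$, then there is an affine function $g$ with $g(x_0)=y_0$ and $g(x)\in C_x$ for all $x\in B$.
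\end{enumerate}
\end{lem}

\begin{proof}
Choose $M$ with $C\subseteq\R^d\times(-M,M)$ and put $\Omega=(\R^d\times(-M,M))\setminus C$. For $(x,y)\in\Omega$ let $f^-(x,y)<f^+(x,y)$ be the endpoints of the component of $\Omega_x$ containing $y$. As $\Omega$ is open, $f^\pm$ are locally independent of $y$. Let $W$ be the set of points of $\Omega$ having no neighbourhood on which both $f^\pm$ are affine. A bounded function on a box is affine if and only if it preserves midpoints, so $W$ is definable. It is closed in $\Omega$, and hence $\DSig$.

For each $c\in\Q$ the functions $f^\pm(\cdot,c)$ are semicontinuous. By Fact~\ref{typeA}(3),(4), the set $\{x:(x,c)\in W\}$ is nowhere dense. The projection of $W$ to $\R^d$ is the union of these sets, and so is meager. By the Kuratowski--Ulam theorem, $\{x:C_x\text{ has interior}\}$ is also meager. Both sets are $\DSig$, hence nowhere dense. Let $U$ be the complement of the closure of their union. Then (1) holds, and $C_x$ is null for all $x\in U$.

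Let $B\subseteq U$ be an open box and $V$ a component of $\Omega\cap(B\times\R)$. On $V$ the functions $f^\pm$ agree with affine functions $g_V^\pm$ of $x$ alone, and each nonempty fiber $V_x$ equals $(g_V^-(x),g_V^+(x))$. We claim that the projection of $V$ is the whole convex set $B_V=\{x\in B:g_V^-(x)<g_V^+(x)\}$. The projection is open and nonempty, so it suffices to show that it is closed in $B_V$. If $x\in B_V$ is a limit of points $x_i$ of the projection, use (1) to choose $y\in(g_V^-(x),g_V^+(x))\setminus C_x$. Then $(x,y)\in\Omega$ is the limit of the points $(x_i,y)$, which eventually lie in $V$. Thus $(x,y)\in V$.

It follows that $|V_x|=\max\{0,g_V^+(x)-g_V^-(x)\}$ is a convex function of $x\in B$. Since the $C_x$ are null, the sum of these functions over all components $V$ is the constant $2M$. Hence each of them is affine. Being nonnegative and not identically zero, each is positive on all of $B$. So the components are bands over $B$, linearly ordered by height.

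Given $(x_0,y_0)$ as in (2), let $g$ be the supremum of $g_V^+$ over the bands below this point. It is a bounded monotone limit of affine functions on $B$, and so is affine. Its graph misses $\Omega$, and $|g|<M$ because there are bands on both sides of $(x_0,y_0)$. So the graph lies in $C$. Finally $g(x_0)=y_0$ by (1).
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that $\dim_HE^p=0$ for all compact nowhere dense definable $E\subseteq\R$ and all $p$. We show that $\dim_HA\le\dim_TA$ for every nonempty closed definable $A\subseteq\R^n$. By countable stability we may take $A$ compact. By Fact~\ref{typeA}(5) we may assume that $\Cal R$ is not field-type. We use induction on $d=\dim_TA$. If $d=0$, then the set $E$ of coordinates of points of $A$ is nowhere dense and $A\subseteq E^n$. The case $d=n$ is trivial, so let $0<d<n$.

Let $\pi$ be the projection onto the first $d$ coordinates. For $i>d$ let $C^i$ be the projection of $A$ onto the coordinates $1,\dots,d,i$. By Fact~\ref{typeA}(2), $C^i$ has no interior. Let $U_\pi$ be the intersection of the open sets which Lemma~\ref{lamination} provides for the $C^i$. Take an open box $B\subseteq U_\pi$ and affinely independent points $b_0,\dots,b_d\in B$. The union $E$ of the fibers $C^i_{b_l}$ is compact, definable and nowhere dense. Every point of $A\cap\pi^{-1}(B)$ has the form $(x,g(x))$, where $g:\R^d\to\R^{n-d}$ is affine and $g(b_l)\in E^{n-d}$ for all $l$. So $A\cap\pi^{-1}(B)$ lies in a polynomial image of $B\times E^{p}$, where $p=(d+1)(n-d)$. Its Hausdorff dimension is therefore at most $d+\dim_HE^p=d$. Hence $\dim_H(A\cap\pi^{-1}(U_\pi))\le d$.

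Do this for every coordinate projection $\pi$ to $\R^d$. What remains of $A$ after removing all the sets $\pi^{-1}(U_\pi)$ is compact and definable, and all its coordinate projections to $\R^d$ are nowhere dense. By Fact~\ref{typeA}(2) it is empty or has topological dimension less than $d$, and the inductive hypothesis applies.
\end{proof}

\section{Rank functions}

The coordinates of $\R^k$ are indexed by $0,\dots,k-1$. We write $e_j$ for the standard basis and $\one$ for $(1,\dots,1)$. The operations $\vee$, $\wedge$ and $|\cdot|$ on vectors are taken coordinatewise.

\begin{defn}
A \textbf{rank function} is a function $F:\R^k\to\R$ such that $F(0)=0$ and, for all $t,t'\in\R^k$, $h\geq0$ and $j<k$,
\begin{itemize}
\item[(i)] $F(t)=F(t\vee0)$ and $0\le F(t+he_j)-F(t)\le h$,
\item[(ii)] $F(t\vee t')+F(t\wedge t')\le F(t)+F(t')$.
\end{itemize}
\end{defn}

The largest rank function is $\vol(t):=\sum_j\max\{t_j,0\}$. Given a rank function $F$, let $p_j(t)\in[0,1]$ be its upper right derivative at $t$ in the direction $e_j$. This is a Borel function, it vanishes when $t_j<0$, and by (ii) it is nonincreasing in $t_i$ for every $i\ne j$. Put
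\[
\ell(r,a):=(a-jr)_{j<k},\qquad q_j(r,a):=p_j(\ell(r,a)),\qquad u(r,a):=\sum_{j<k}q_j(r,a).
\]
We call $r>0$ \textbf{regular} if $F$ is differentiable at $\ell(r,a)$ for almost every $a$.

\subsection*{Transport}
Say that $F$ is \textbf{capped at $T$} if $F(t)=F(t\wedge T\one)$ for all $t$. For such $F$ put
\[
\Gamma(g):=\int_\R\big(F(g+a\one)-F(a\one)\big)\,da,\qquad \gamma(r):=\Gamma(\ell(r,0)).
\]
Then $\Gamma$ satisfies (ii), and $\Gamma(g+c\one)=\Gamma(g)+cF(T\one)$. By Fubini's theorem,
\begin{equation}\label{Gamma}
\Gamma(g+he_j)-\Gamma(g)=\int_0^h\int_\R p_j(g+se_j+a\one)\,da\,ds.
\end{equation}
The inner integral lies in $[0,T]$. So $\gamma$ is Lipschitz with constant $Tk^2$.

\begin{lem}\label{regular}
Almost every $r>0$ is regular.
\end{lem}

\begin{proof}
Replacing $F(t)$ by $F(t\wedge T\one)$ changes nothing near $\ell(r,a)$ for $a<T$. So we may assume that $F$ is capped. We show that $r$ is regular if $\gamma$ is differentiable at $r$. Let $g=\ell(r,0)$ and $D(z)=\Gamma(g+z)+\Gamma(g-z)-2\Gamma(g)$. Then
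\[
D(-z)=D(z)=D(z+c\one)\quad\text{and}\quad D(|z|)\le D(z).
\]
Fix $j$ and let $v=(|i-j|)_{i<k}$. These rules give
\[
D(\epsilon v)\le\gamma(r+\epsilon)+\gamma(r-\epsilon)-2\gamma(r)=o(\epsilon).
\]
For integers $M\geq1$ we have $|(v\wedge(M+1)\one)-(M+\frac12)\one|=(M+\frac12)\one-(v\wedge M\one)$. Hence $D(\epsilon(v\wedge M\one))$ is nondecreasing in $M$. Since $v\wedge\one=\one-e_j$, we get $D(\epsilon e_j)\le D(\epsilon v)\le o(\epsilon)$.

For $s>0$ let $q^\pm_{j,s}(a)=p_j(\ell(r,a)\mp s(\one-e_j))$. Then $q^-_{j,s}\le q_j(r,\cdot)\le q^+_{j,s}$, and these bounds tighten as $s$ decreases. By \eqref{Gamma},
\[
D(\epsilon e_j)=\int_0^\epsilon\int_\R\big(q^+_{j,s}(a)-q^-_{j,s}(a)\big)\,da\,ds.
\]
It follows that $q^\pm_{j,s}(a)\to q_j(r,a)$ as $s\to0$, for almost every $a$. Choose $a$ for which this holds for all $j$, and which is a Lebesgue point of every $q^\pm_{j,1/i}$. If $\|z\|_\infty\le s/2$, then
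\[
q^-_{j,s}(a+z_j)\le p_j(\ell(r,a)+z)\le q^+_{j,s}(a+z_j).
\]
Changing one coordinate at a time, we obtain $F(\ell(r,a)+z)-F(\ell(r,a))=\sum_jq_j(r,a)z_j+o(\|z\|)$.
\end{proof}

\begin{lem}\label{greedy}
If $r$ is regular and $t\in\R^k$, then
\[
F(t)\geq\sum_{j<k}\int_{-\infty}^{t_j+jr}q_j(r,b)\,db,
\]
with equality when $t=\ell(r,a)$.
\end{lem}

\begin{proof}
The Lipschitz function $b\mapsto F(t\wedge\ell(r,b))$ increases from $0$ to $F(t)$. Fix $b$, and let $z$ be the sum of those $e_j$ for which $b<t_j+jr$. For small $h>0$ we have $t\wedge\ell(r,b+h)=(t\wedge\ell(r,b))+hz$. By (ii), the increment of our function on $[b,b+h]$ is at least $F(\ell(r,b)+hz)-F(\ell(r,b))$. Divide by $h$, let $h\to0$, and integrate over $b$. The case of equality is the chain rule.
\end{proof}

The next lemma is the source of uniformity in $k$.

\begin{lem}\label{average}
For $C_0\geq2$ and $\epsilon>0$ there are $M$ and $n_0$ with the following property. Let $n_0\le n\le k$ be integers, $F$ a rank function on $\R^k$, and $S\subseteq[1/n,C_0/n]$ a measurable set with $|S|\geq1/n$. Then there are $r\in S$ and an $Mn$-Lipschitz function $v$ such that
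\[
\int_0^1|u(r,b)-v(b)|\,db\le\epsilon n .
\]
\end{lem}

\begin{proof}
Replacing $F$ by $F(t_0\wedge1,\dots,t_{n-1}\wedge1,0,\dots,0)$ does not change $u(r,b)$ for $r\geq1/n$ and $b<1$. So we may assume that $k=n$ and that $F$ is capped at $1$. For regular $r$ and any real $s$ put
\[
f_j^r(t)=q_j(r,t+jr),\qquad u^{r,s}(b)=\sum_jf^r_j(b-js),\qquad d^{r,s}(a)=F(\ell(s,a))-\int_{-\infty}^au^{r,s}.
\]
Each $f^r_j$ takes values in $[0,1]$ and vanishes outside $[0,1]$, and $u^{s,s}=u(s,\cdot)$. By Lemma~\ref{greedy} we have $d^{r,s}\geq0$ and $d^{r,r}=0$. In particular $d^{r,s}$ has compact support, and
\[
\|d^{r,s}\|_1=\int(d^{r,s}-d^{r,r})=\gamma(s)-\gamma(r)+(s-r)\sum_jj\int f_j^r .
\]
Adding the cases $s=r\pm\Delta$ gives $\|d^{r,r+\Delta}\|_1\le\gamma(r+\Delta)+\gamma(r-\Delta)-2\gamma(r)$. Since $\gamma$ is $n^2$-Lipschitz, it follows that
\begin{equation}\label{defect}
\int_0^{C_0/n}\|d^{r,r+\Delta}\|_1\,dr\le2n^2\Delta^2 .
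\end{equation}
If $s$ is regular as well, then $u^{s,s}=u^{r,s}+(d^{r,s})'$.

Fix a Schwartz function $\varphi$ with $0\le\widehat\varphi\le1$, such that $\widehat\varphi=1$ on $[-1,1]$ and $\widehat\varphi=0$ outside $[-2,2]$. Let $\varphi_i(b)=2^i\varphi(2^ib)$, $\chi_i=\varphi_{i+1}-\varphi_i$ and $\Delta_i=2^{-3i/4}/n$. For regular $s\in S$ we have $u^{s,s}*\chi_i=y_i^s+z_i^s$, where
\[
y_i^s=\frac1{\Delta_i}\int_0^{\Delta_i}u^{s-\Delta,s}*\chi_i\,d\Delta,\qquad
z_i^s=\frac1{\Delta_i}\int_0^{\Delta_i}d^{s-\Delta,s}*\chi_i'\,d\Delta .
\]
As $\|\chi_i'\|_1\le C2^i$ for an absolute constant $C$, \eqref{defect} gives
\begin{equation}\label{zsmall}
\int_S\|z_i^s\|_1\,ds\le2C2^{-i/2}.
\end{equation}

Now $\widehat{u^{r,s}}(\zeta)=\sum_j\widehat{f^r_j}(\zeta)\ee(-js\zeta)$. As a function of $s$ this has period $1/|\zeta|$ and mean square $\sum_j|\widehat{f_j^r}(\zeta)|^2$. Its mean square over an interval of length $\Delta_i$ is therefore larger by a factor of at most $1+(\Delta_i|\zeta|)^{-1}$. The support of $\widehat{\chi_i}$ lies in $2^i\le|\zeta|\le2^{i+2}$, and there this factor is at most $1+n2^{-i/4}$. Substituting $r=s-\Delta$ and using Plancherel's theorem, we get
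\[
\int_S\|y^s_i\|_2^2\,ds\le(1+n2^{-i/4})\int_0^{C_0/n}\sum_j\|f^r_j*\chi_i\|_2^2\,dr .
\]
Each $\zeta$ lies in at most three of the supports, and $\sum_j\|f_j^r\|_2^2\le n$. Hence
\[
\int_S\Big\|\sum_{i\geq i_0}y_i^s\Big\|_2^2\,ds\le9C_0(1+n2^{-i_0/4}).
\]
By the Cauchy--Schwarz inequality, $|S|\le C_0/n$ and \eqref{zsmall},
\[
\int_S\int_0^1|u^{s,s}-u^{s,s}*\varphi_{i_0}|\,db\,ds\le3C_0\big(n^{-1}+2^{-i_0/4}\big)^{1/2}+2C\sum_{i\geq i_0}2^{-i/2}.
\]
Choose $i_0$ and $n_0$ so that the right side is less than $\epsilon$. Since $|S|\geq1/n$, the inner integral is at most $\epsilon n$ for some $s\in S$. Take $v=u^{s,s}*\varphi_{i_0}$. It is $Mn$-Lipschitz with $M=2^{i_0}\|\varphi'\|_1$, because $0\le u^{s,s}\le n$.
\end{proof}

\subsection*{Increasing the density}
\begin{defn}\label{admissible}
Let $0<\eta,\kappa\le1$ and $W:(0,\frac12)\to\N$. A rank function $F$ on $\R^k$ is \textbf{$(\eta,\kappa,W)$-admissible} if $F(a\one)\geq\eta ka$ for all $a>0$, and there is a measurable set $S$ of regular numbers such that
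\begin{itemize}
\item[(i)] $|S\cap[0,r]|\geq\kappa r$ for all $r>0$,
\item[(ii)] for every $r\in S$ and almost every $b$, the sequence $(q_j(r,b))_{j<k}$ is nonincreasing and, for each $\tau$, has at most $W(\tau)$ terms in $[\tau,1-\tau]$.
\end{itemize}
\end{defn}

\noindent Admissibility is preserved by the rescalings $F(t)\mapsto F(ct)/c$.

\begin{prop}\label{density}
Given $\eta,\kappa,W$, an integer $m\geq 1$ and $0<\epsilon<1$, there is $k_0$ such that every $(\eta,\kappa,W)$-admissible rank function on $\R^k$ with $k\geq k_0$ satisfies
\[
F(\ell(1/m,1))\geq(1-\epsilon)\vol(\ell(1/m,1)).
\]
\end{prop}

\begin{proof}
Let $H(n,\phi)$ be the statement that $F(\ell(s,a))\geq\phi\vol(\ell(s,a))$ whenever $0<a\le ns$. It is invariant under rescaling, so in proving it we need only consider $a=1$.

\emph{The basic inequality.} Let $r\in S$, $s>r$ and $t=\ell(s,1)$. For $0\le b<1$ put
\[
n_b=\min\{k,\lceil b/r\rceil\},\qquad m_b=\Big\lceil\frac{1-b}{s-r}\Big\rceil,
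\]
and for $b>0$ put $w_b=\min\{1,m_b/n_b\}$. The indices $j$ with $jr<b<t_j+jr$ are those with $j<w_bn_b$. Thus $\vol(t)=\int_0^1w_bn_b\,db\le m_0$. Let
\[
G(b)=F(\ell(r,b))-\phi\vol(\ell(r,b)),\qquad Y_b=\sum_{j<w_bn_b}q_j(r,b)-w_bu(r,b).
\]
For almost every $b$ we have $G'(b)=u(r,b)-\phi n_b$. We also have $Y_b\geq0$, since the $q_j(r,b)$ are nonincreasing and vanish for $j\geq n_b$. The function $w_b$ is nonincreasing and equals $1$ near $0$. Let $\omega$ be the probability measure on $(0,1]$ with $\omega((b,1])\le w_b\le\omega([b,1])$. Lemma~\ref{greedy} and integration by parts give
\begin{equation}\label{layer}
F(t)-\phi\vol(t)\geq\int_0^1w_bG'(b)\,db+\int_0^1Y_b\,db=\int G\,d\omega+\int_0^1Y_b\,db .
\end{equation}

\emph{The first step.} Take $\phi=\eta$. As $\ell(r,b)\geq(b-kr)\one$, we have $G\geq-k^2r$. Letting $r\to0$ within $S$, we see from \eqref{layer} that $H(n,\eta)$ holds for all $n$.

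\emph{The inductive step.} We find integers $L,n_1$ and a number $c>0$, depending only on $\eta,\kappa,W,\epsilon$, such that
\begin{equation}\label{step}
H(n,\phi)\ \Longrightarrow\ H(n/L,\phi+c)\qquad\text{whenever } n_1\le n\le k\text{ and }\eta\le\phi\le1-\epsilon .
\end{equation}
Let $\tau=\min\{\eta,\epsilon\}/4$ and $\beta=\tau\kappa/64$. The set $S\cap[1/n,2/(\kappa n)]$ has measure at least $1/n$. Apply Lemma~\ref{average} to it with error $\beta/8$, obtaining $M$, $r$ and $v$. Put $P=\lceil4(M+1)/\beta\rceil$ and $\delta=\beta/(4P)$.

Assume $H(n,\phi)$ and let $s\geq L/n$. Then $G\geq0$ on $[0,1]$, because $nr\geq1$. So both terms on the right of \eqref{layer} are nonnegative, and it suffices to show that one of them is at least $cm_0$. For $b\in[\frac14,\frac34]$ we have
\[
\kappa n/8\le n_b\le n\quad\text{and}\quad m_b\geq m_0/4 .
\]
If $L\geq4/\kappa$, then $s\geq2r$ and $m_0\le2n/L+1$. So for $L$ and $n_1$ large enough,
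\begin{equation}\label{thin}
m_0+W(\tau)<\eta n_b/2\qquad(\tfrac14\le b\le\tfrac34).
\end{equation}
In particular $w_b=m_b/n_b$ in this range.

Suppose first that $G(b_0)>\delta n$ for some $b_0\in[\frac14,\frac12]$. Since $|G'|\le n$, we have $G\geq\delta n/2$ on $[b_0,b_1]$, where $b_1=b_0+\delta/2$. For $n_1$ large, $n_{b_1}-n_{b_0}\geq\delta/(2r)-1\geq\delta\kappa n/8$. Hence
\[
\omega([b_0,b_1])\geq w_{b_0}-w_{b_1}\geq m_{b_0}\frac{n_{b_1}-n_{b_0}}{n^2}\geq\frac{\delta\kappa m_0}{32n},
\]
and $\int G\,d\omega\geq\delta^2\kappa m_0/64$.

Suppose instead that $0\le G\le\delta n$ on $[\frac14,\frac12]$. The function $g(b)=v(b)-\phi b/r$ is $(M+1)n$-Lipschitz, and $\int_0^1|G'-g|\le\beta n/8+1\le\beta n/4$ for $n_1$ large. Divide $[\frac14,\frac12]$ into $P$ equal intervals and compare $g$ with its mean on each. This gives
\[
\int_{1/4}^{1/2}|G'|\le2\int_0^1|G'-g|+P\delta n+\frac{(M+1)n}{P}\le\beta n .
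\]
So for $b$ in a subset of $[\frac14,\frac12]$ of measure at least $\frac18$ we have
\[
|u(r,b)-\phi n_b|\le8\beta n\le\tau n_b .
\]
For almost all such $b$ we claim that $q_j(r,b)>1-\tau$ for all $j<m_0$. Otherwise Definition~\ref{admissible}(ii) and \eqref{thin} would give $u(r,b)\le m_0+W(\tau)+\tau n_b<(\phi-\tau)n_b$. Therefore
\[
Y_b\geq m_b\big((1-\tau)-(\phi+\tau)\big)\geq\epsilon m_0/8,
\]
and $\int_0^1Y_b\,db\geq\epsilon m_0/64$. This proves \eqref{step} with $c=\min\{\delta^2\kappa,\epsilon\}/64$.

Finally let $k_0=L^{\lceil1/c\rceil}\max\{n_1,m\}$. Starting from $H(k_0,\eta)$, at most $\lceil1/c\rceil$ applications of \eqref{step} yield $H(m,1-\epsilon)$.
\end{proof}

\section{Projections along the moment curve}

A \textbf{Frostman measure of exponent $s$} is a compactly supported Borel probability measure which, for some $C$, gives every ball of radius $\rho$ measure at most $C\rho^s$. We deduce Theorem C from the following statement.

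\begin{thm}\label{decay}
For $0<\eta,\kappa\le1$ there is $k_0$ such that the following holds for $k\geq k_0$. Let $\mu$ be a Frostman measure of exponent $\eta k$ on $\R^k$, and $\nu$ a Frostman measure of exponent $\kappa$ on $\R$. Let $\mu_\lambda$ be the image of $\mu$ under $\pi_\lambda$. Then there is $c>0$ such that $\widehat{\mu_\lambda}(\xi)=O_\lambda(|\xi|^{-c})$ for $\nu$-almost every $\lambda$.
\end{thm}

For $h\geq0$ let $\Cal D_h(y)$ be the dyadic interval or square of side $2^{-\lfloor h\rfloor}$ containing $y$. We begin by restating Bourgain's theorem for measures.

\begin{lem}\label{planar}
For $0<\alpha<2$ there is $\epsilon=\epsilon(\alpha,\kappa)>0$ such that, for every $k$, the following holds for all large $n$. Let $\delta=2^{-n}$ and $1\le c\le2k$. Let $\tilde\mu$ and $\tilde\nu$ be probability measures on $[0,1)^2$ and $[0,1)$. Then the set of pairs $(y,\theta)$ satisfying all of the following conditions has $\tilde\mu\times\tilde\nu$-measure at most $\delta^\epsilon$.
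\begin{itemize}
\item[(a)] $\delta^\epsilon2^{-\alpha i}\le\tilde\mu(\Cal D_i(y))\le\delta^{-\epsilon}2^{-\alpha i}$ for $i=0,\dots,n$.
\item[(b)] $\tilde\nu(\Cal D_i(\theta))\le\delta^{-\epsilon}2^{-\kappa i/2}$ for $i=0,\dots,n$.
\item[(c)] $\tilde\mu\{y':y_1'+c\theta y_2'\in\Cal D_n(y_1+c\theta y_2)\}\geq\delta^{\alpha/2+\epsilon}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $5\epsilon$ be the constant of Fact~\ref{bourgain} for the parameters $\alpha$ and $\min\{\alpha,\kappa/2\}$. Suppose that the set has measure greater than $\delta^\epsilon$. Let $A$ be the set of $y$ satisfying (a), and $\Theta$ the set of $\theta$ satisfying (b). Both have measure greater than $\delta^\epsilon$. So $A$ is a union of $Z$ dyadic $\delta$-squares, where $\delta^{-\alpha+2\epsilon}\le Z\le\delta^{-\alpha-\epsilon}$. A dyadic square of side $\rho\geq\delta$ contains at most $\delta^{-4\epsilon}\rho^\alpha Z$ of them. The normalized restriction $\sigma$ of $\tilde\nu$ to $\Theta$ gives a dyadic interval of length $\rho\geq\delta$ measure at most $\delta^{-2\epsilon}\rho^{\kappa/2}$.

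For $\theta$ in a set of $\sigma$-measure at least $\delta^\epsilon/2$, the section $A_\theta\subseteq A$ of our set has $\tilde\mu$-measure at least $\delta^\epsilon/2$. It therefore meets at least $\delta^{3\epsilon}Z/2$ of the squares. By (c), its image under $y\mapsto y_1+c\theta y_2$ is covered by $\delta^{-\alpha/2-\epsilon}$ intervals of length $\delta$. For small $\delta$ this contradicts Fact~\ref{bourgain}. All constants depending on $k$ are absorbed by the spare factor $\delta^{\epsilon}$.
\end{proof}

\subsection*{The limiting rank function}
Fix $k,\mu,\nu$ as in Theorem~\ref{decay}, for the moment with no condition on $k$. The points $x,\lambda$ range over the supports of $\mu,\nu$. Constants $C$ may depend on $k,\mu,\nu$, but not on $x$, $\lambda$ or the scale. Put
\[
x^{[j]}(\lambda)=\frac1{j!}\frac{d^j}{d\lambda^j}\pi_\lambda(x),\quad\text{so that}\quad
x^{[j]}(\lambda)=\sum_{l\geq0}\binom{j+l}{j}x^{[j+l]}(\lambda')(\lambda-\lambda')^l .
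\]
For $t\in\R^k$ let $\Cal P_{\lambda,t}$ be the partition of the support of $\mu$ according to the intervals $\Cal D_{t_j}(x^{[j]}(\lambda))$, for those $j$ with $t_j>0$. Two partitions are \textbf{comparable} if each atom of either meets at most $C$ atoms of the other. The Taylor expansion above shows that
\begin{equation}\label{compare}
\begin{gathered}
\text{$\Cal P_{\lambda,t}$ and $\Cal P_{\lambda',t}$ are comparable}\\
\text{if $|\lambda-\lambda'|\le 2^{1-h}$ and $t_j+jh$ is nondecreasing in $j$.}
\end{gathered}
\end{equation}
We write $\lambda_h$ for the left endpoint of $\Cal D_h(\lambda)$.

A sequence of Borel sets $\Omega_N\subseteq\R^k\times\R$ is \textbf{negligible} if there is $c>0$ such that $(\mu\times\nu)(\Omega_N)\le2^{-cN}$ for all large $N$.

\begin{lem}\label{limit}
There is a function $W$, depending only on $\kappa$, with the following property. If $(\Omega_N)$ is not negligible, then there are points $(x,\lambda)\in\Omega_N$, for $N$ in an infinite set, along which
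\[
F(t)=\lim-\tfrac1N\log\mu(\Cal P_{\lambda,Nt}(x))
\]
exists and is an $(\eta,\kappa/2,W)$-admissible rank function. For $t=\ell(r,a)$ with $r,a>0$ rational, the limit is unchanged if $\lambda$ is replaced by $\lambda_{Nr}$.
\end{lem}

\begin{proof}
Given countably many negligible sequences, a diagonal argument produces points $(x,\lambda)\in\Omega_N$, along a subsequence, which eventually avoid each of them. Our list of negligible sequences has two parts. The first consists of the exceptional sets of Lemma~\ref{partitions}, with $\tau$ chosen to make their measure at most $2^{-\sigma N}$. We include these for all rational $\sigma>0$ and for all the partitions with rational parameters occurring in this proof. The second part is described below.

The functions $-\frac1N\log\mu(\Cal P_{\lambda,Nt}(x))$ and $-\frac1N\log\nu(\Cal D_{Nr}(\lambda))$ are nondecreasing in $t$ and $r$. An atom of $\Cal P_{\lambda,Nt}$ meets at most $C2^{Nh}$ atoms of $\Cal P_{\lambda,N(t+he_j)}$. Moreover $\Cal P_{\lambda,N(t\vee t')}$ is the common refinement of $\Cal P_{\lambda,Nt}$ and $\Cal P_{\lambda,Nt'}$, and both refine $\Cal P_{\lambda,N(t\wedge t')}$. So, by Lemma~\ref{partitions}, along a further subsequence these functions converge at rational points to a rank function $F$ and a nondecreasing $1$-Lipschitz function $\psi$ with $\psi(0)=0$. By monotonicity the convergence holds everywhere and is locally uniform. Comparable partitions give the same limit, and this proves the last assertion of the lemma.

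The Frostman conditions give $F(a\one)\geq\eta ka$ and $\psi(r)\geq\kappa r$. Let $S$ be the set of regular $r$ at which $\psi'(r)$ exists and is at least $\kappa/2$. By Lemma~\ref{regular}, $\kappa r\le\psi(r)\le|S\cap[0,r]|+\kappa r/2$. It remains to check Definition~\ref{admissible}(ii).

The open intervals with center $\alpha$ and radius $\epsilon(\alpha,\kappa)/2$ cover $(0,2)$. Fix a countable subcover, depending only on $\kappa$. Let $r\in S$, let $F$ be differentiable at $\ell(r,b)$, and write $q_j=q_j(r,b)$.

\emph{Claim. Suppose that $j+1<k$, that $b>(j+1)r$, and that $q_j+q_{j+1}$ lies in the interval of the subcover with center $\alpha$. Then $q_j\geq\alpha/2+\epsilon$, where $\epsilon=\epsilon(\alpha,\kappa)$.}

Suppose not. For $w>0$ put $t=\ell(r,b)+w\sum_{i>j+1}e_i$ and $t^s=t+s(e_j+e_{j+1})$. If $w$ is small, then by differentiability we have, for all $s\in[0,w]$,
\begin{equation}\label{three}
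\begin{gathered}
|F(t^s)-F(t)-\alpha s|<\epsilon w,\qquad \psi(r+s)-\psi(r)>\kappa s/2-\epsilon w,\\
F(t+we_j)-F(t)<(\alpha/2+\epsilon)w .
\end{gathered}
\end{equation}
These inequalities are strict, so they persist when we move $r,b,w$ to nearby rationals. We do so.

Let $n=\lfloor Nw\rfloor$, $I=\Cal D_{Nr}(\lambda)$, $\lambda'=\lambda_{Nr}$ and $Q=\Cal P_{\lambda',Nt}(x)$. Let $\theta=2^{\lfloor Nr\rfloor}(\lambda-\lambda')$, and let $y_1,y_2$ be the fractional parts of $2^{\lfloor Nt_i\rfloor}x^{[i]}(\lambda')$ for $i=j,j+1$. Let $\tilde\mu$ be the distribution of $y$ under $\mu$ conditioned on $Q$, and $\tilde\nu$ that of $\theta$ under $\nu$ conditioned on $I$. Since $t_{j+l}+lr=t_j+w$ for $l\geq2$, the Taylor expansion shows that for $x\in Q$,
\[
2^{\lfloor Nt_j\rfloor}x^{[j]}(\lambda)=y_1+c\theta y_2+c'+O(2^{-n}).
\]
Here $c=(j+1)2^{\lfloor Nt_j\rfloor-\lfloor Nt_{j+1}\rfloor-\lfloor Nr\rfloor}\in[1,2k]$, and $c'$ depends only on $Q$ and $\lambda$. Together with \eqref{compare}, this shows that the partition according to $Q$ and $\Cal D_n(y_1+c\theta y_2)$ is comparable with $\Cal P_{\lambda,N(t+we_j)}$. For $0\le s\le w$, the partition according to $Q$ and $\Cal D_{Ns}(y)$ is comparable with $\Cal P_{\lambda',Nt^s}$, and so with $\Cal P_{\lambda,Nt^s}$ by \eqref{compare}. Therefore
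\[
-\tfrac1N\log\tilde\mu(\Cal D_{Ns}(y))\to F(t^s)-F(t),\qquad
-\tfrac1N\log\tilde\nu(\Cal D_{Ns}(\theta))\to\psi(r+s)-\psi(r),
\]
first for rational $s$, and then uniformly on $[0,w]$ by monotonicity. Now \eqref{three} shows that conditions (a), (b), (c) of Lemma~\ref{planar} hold at our points for all large $N$.

But Lemma~\ref{planar}, applied for each $I$ and $Q$, shows that the pairs $(x,\lambda)$ at which (a), (b), (c) hold form a negligible sequence. These sequences, for all $j$, all rational $r,b,w$ and all centers $\alpha$ of the subcover, are the second part of our list. This contradiction proves the Claim.

In the situation of the Claim, $q_j-q_{j+1}>\epsilon$. If $q_j+q_{j+1}\in\{0,2\}$, then $q_j=q_{j+1}$, and if $b<(j+1)r$, then $q_{j+1}=0$. So $(q_j)$ is nonincreasing for almost every $b$. Finitely many intervals of the subcover suffice to cover $[2\tau,2-2\tau]$. Hence consecutive terms in $[\tau,1-\tau]$ differ by at least a positive number depending only on $\tau$ and $\kappa$. This provides $W(\tau)$.
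\end{proof}

\subsection*{Proof of Theorem C}
\begin{proof}[Proof of Theorem~\ref{decay}]
Fix an integer $m\geq4/\kappa$. Put $V=(m+1)/2$ and $\epsilon=\kappa/(8V)$. Let $k_0\geq m$ be given by Proposition~\ref{density} for $\eta,\kappa/2,W,m,\epsilon$, and let $k\geq k_0$. Put $t=\ell(1/m,1)$, so that $\vol(t)=V$. Write $\lambda'=\lambda_{N/m}$, and call an atom of $\Cal P_{\lambda',Nt}$ \emph{light} if its measure is at most $2^{-(1-2\epsilon)VN}$. Let $\Omega_N$ be the set of $(x,\lambda)$ such that $\Cal P_{\lambda',Nt}(x)$ is not light. This sequence is negligible. Otherwise Lemma~\ref{limit} would give an admissible $F$ with $F(t)\le(1-2\epsilon)V$, against Proposition~\ref{density}.

Let $R=2^{(1-\epsilon)N}$ and $M_N(\lambda)=\max_{R\le\xi\le2R}|\widehat{\mu_\lambda}(\xi)|$. Choose Borel functions $\xi(\lambda)\in[R,2R]$ and $\sigma(\lambda)$, with $|\sigma|=1$, such that $M_N(\lambda)=\sigma(\lambda)\widehat{\mu_\lambda}(\xi(\lambda))$. For a dyadic interval $I$ of length $2^{-\lfloor N/m\rfloor}$ meeting the support of $\nu$, with left endpoint $\lambda'$, define
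\[
G_I(y)=\int_I\sigma(\lambda)\,\ee\Big(-\xi(\lambda)\sum_{j<m}y_j(\lambda-\lambda')^j\Big)\,d\nu(\lambda)\qquad(y\in\R^m).
\]
The atoms of $\Cal P_{\lambda',Nt}$ correspond to boxes in $\R^m$ of volume at least $2^{-VN}$. If $y$ is in the box corresponding to $x$ and $\lambda\in I$, then $\pi_\lambda(x)=\sum_{j<m}y_j(\lambda-\lambda')^j+O(2^{-N})$. Spread the mass of each light atom uniformly over its box, and call the resulting density $f_I$. Then
\begin{equation}\label{split}
\int M_N\,d\nu\le(\mu\times\nu)(\Omega_N)+C2^{-\epsilon N}+\sum_I\int|G_I|f_I .
\end{equation}
All the $f_I$ are supported in one fixed cube, and $\|f_I\|_2^2\le\|f_I\|_\infty\le2^{2\epsilon VN}$.

Take a Schwartz function $\Phi\geq0$ which is at least $1$ on that cube and has $\widehat\Phi$ supported in $[-1,1]^m$. When we expand $\int|G_I|^2\Phi$, a pair $\lambda,\tilde\lambda\in I$ contributes only if
\[
|\xi(\lambda)-\xi(\tilde\lambda)|\le1\quad\text{and}\quad|\xi(\lambda)(\lambda-\lambda')-\xi(\tilde\lambda)(\tilde\lambda-\lambda')|\le1 .
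\]
This forces $|\lambda-\tilde\lambda|\le2/R$. Hence $\int|G_I|^2\Phi\le C\nu(I)R^{-\kappa}$. There are at most $C2^{N/m}$ intervals $I$. By the Cauchy--Schwarz inequality, the sum in \eqref{split} is at most
\[
C\,2^{\epsilon VN}\,2^{N/(2m)}\,R^{-\kappa/2}\le C2^{-\kappa N/8}.
\]
So $\int M_N\,d\nu\le2^{-2cN}$ for some $c>0$ and all large $N$. By the Borel--Cantelli lemma, for $\nu$-almost every $\lambda$ we have $M_N(\lambda)\le2^{-cN}$ for all large $N$. The intervals $[R,2R]$ cover all large positive frequencies, and negative frequencies follow by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $k_0$ be as in Theorem~\ref{decay}, and let $\Lambda$ be the set of $\lambda$ such that every sumset of $\pi_\lambda(X)$ is Lebesgue null. For $\lambda\notin\Lambda$ some sumset has interior, by Steinhaus' theorem. The measure of each of these compact sumsets is upper semicontinuous in $\lambda$, so $\Lambda$ is $G_\delta$. If $\dim_H\Lambda>\kappa$, then Frostman's lemma gives measures $\nu$ on $\Lambda$ and $\mu$ on $X$ to which Theorem~\ref{decay} applies. Thus for some $\lambda\in\Lambda$ a convolution power of $\mu_\lambda$ has an integrable Fourier transform, and so has a density. This power is supported on a sumset of $\pi_\lambda(X)$, a contradiction.
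\end{proof}

\section{Proof of Theorems A and E}

\begin{proof}[Proof of Theorem A]
Let $\Cal R=(\R,<,+,A)$. We first find an $\omega$-orderable $D\subseteq\R$ and a set $\Lambda$ of Hausdorff dimension zero with the following property.
\begin{itemize}
\item[$(*)$] For each $\lambda\notin\Lambda$ there is $k$ such that some sumset of $\pi_\lambda(D^k)$ is somewhere dense.
\end{itemize}
If $\Cal R$ is not type A, take a somewhere dense $\omega$-orderable $D$, with $k=1$ and $\Lambda=\emptyset$.

Otherwise take $E$ and $p$ from Theorem D, and let $D$ be the set of endpoints of the bounded complementary intervals of $E$. Then $D$ is $\omega$-orderable and dense in $E$. Put $\eta=(\dim_HE^p)/(2p)$. For every multiple $k$ of $p$ we have $\dim_HE^k\geq(k/p)\dim_HE^p>\eta k$. Let $\Lambda$ be the set of $\lambda$ such that no sumset of any $\pi_\lambda(E^k)$ has interior. By Theorem C, $\dim_H\Lambda\le\kappa$ for every $\kappa>0$. So $(*)$ holds.

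Now let $\lambda\notin\Lambda$ be transcendental over the countable field $\Q(D)$. This excludes only countably many further scalars. Let $Y$ be a somewhere dense sumset of $\pi_\lambda(D^k)$. Both $Y$ and $\lambda^kY$ are $\omega$-orderable in $(\Cal R,x\mapsto\lambda x)$. Each element of $Y-Y$ is the value at $\lambda$ of a polynomial over $\Q(D)$ of degree less than $k$. Hence
\[
(Y-Y)\cap\lambda^k(Y-Y)=\{0\}.
\]
Multiply $Y$ and $\lambda^kY$ by the same large integer, translate them so that both are dense in $(0,1)$, and intersect with $(0,1)$. By Fact~\ref{wild}(2), $(\Cal R,x\mapsto\lambda x)$ defines all compact sets. Thus $\dim_H\Exc(A)=0$.

A field $K$ of positive Hausdorff dimension contains some $\lambda\notin\Exc(A)$, and then $\mathfrak M_{\Q(\lambda)}(A)\subseteq\mathfrak M_K(A)$.
\end{proof}

\begin{proof}[Proof of Theorem E]
Suppose that $E$ and $p$ violate (2). Then all $K$-linear images in $\R$ of powers of $E$ are compact and have no interior. By Fact~\ref{FM}, $(\Cal M_K,E)$ avoids a compact set. Since $E$ has no interior, $\dim_TE^p=0$. So $E^p$ is a fractal violating (1).

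Conversely, suppose that $A$ violates (1). Then $(\Cal M_K,A)$ is type A by Fact~\ref{wild}(1). Take $E$ from Theorem D, and let $D$ be its set of endpoints as above. For all $\lambda_1,\dots,\lambda_k\in K$ the set $\sum_i\lambda_iD$ is $\omega$-orderable, and so is nowhere dense. Its closure is $\sum_i\lambda_iE$. Hence $E$ violates (2).
\end{proof}

\section{Optimality of Theorem A}

The scalars in our example have very good rational approximations, at exactly those scales at which $E$ lies close to a lattice.

\begin{proof}[Proof of Theorem B]
Put $a_1=0$. For $n\geq2$ choose positive integers $b_n\geq na_{n-1}$ so large that, with $a_n=n^2b_n$,
\[
h(\rho/2)\geq\rho^{1/(2(n+1)^2)}\qquad\text{for all }0<\rho\le2^{-a_n}.
\]
For a set $P$ of positive integers, let $E_P$ be the compact set of all sums $\sum_{i\in P}\epsilon_i2^{-i}$ with $\epsilon_i\in\{0,1\}$. Independent fair choices of the $\epsilon_i$ define a measure on $E_P$. It gives an interval of length $2^{-l}$ mass $O(2^{-\#(P\cap[1,l])})$. Let
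\[
P=\Z\cap\bigcup_{n\geq2}(a_{n-1},a_n-nb_n],\qquad P'=\Z\cap\bigcup_{n\geq2}(a_{n-1},b_n],
\]
and put $E=E_P$. As $P$ has density one, $\dim_HE=1$. For $n\geq 2$ and $a_n\le l\le a_{n+1}$ we have $\#(P'\cap[1,l])\geq l/(2(n+1)^2)$. So the measure on $E_{P'}$ gives an interval of length $\rho$ mass $O(h(\rho))$, and $\Cal H^h(E_{P'})>0$.

For an infinite $\Cal N\subseteq\N_{\geq 2}$, let $K_{\Cal N}$ be the set of $\lambda$ for which there is $c\in\N$ with the following property: for all $n\in\Cal N$ with $n\geq c$ there are integers $p,q$ such that
\[
1\le q\le2^{cb_n}\quad\text{and}\quad|\lambda-p/q|\le c2^{-a_n}.
\]
For fixed $c$ this is a closed condition, so $K_{\Cal N}$ is $\sigma$-compact. Adding, multiplying and inverting the approximations shows that $K_{\Cal N}$ is a field.

Let $T:\R^k\to\R$ be $K_{\Cal N}$-linear. Each point of $E$ is within $2^{-a_n}$ of $2^{-(a_n-nb_n)}\Z$. Hence there is $c$ such that, for all large $n\in\Cal N$, the bounded set $T(E^k)$ lies within $O(2^{-a_n})$ of $q^{-1}2^{-(a_n-nb_n)}\Z$ for some $q\le2^{cb_n}$. Its measure is therefore $O(2^{(c-n)b_n})$, which tends to zero. So $T(E^k)$ is compact and null, and thus nowhere dense. In particular $\dim_TE=0$. By Fact~\ref{FM}, $(\Cal M_{K_{\Cal N}},E)$ avoids a compact set, and so $K_{\Cal N}\subseteq\Exc(E)$.

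Let $K=K_{\N_{\geq2}}$. Each point of $E_{P'}$ is within $2^{-a_n}$ of $2^{-b_n}\Z$ for every $n$. So $E_{P'}\subseteq K$ and $\Cal H^h(K)>0$. Finally, the numbers whose distance to $2^{-b_n}\Z$ is less than $2^{-a_n}$ for infinitely many $n$ form a dense $G_\delta$ set. Each of them belongs to some $K_{\Cal N}$. Hence $\Exc(E)$ is comeager.
\end{proof}

A comeager set has packing dimension one, so Theorem A fails if $\Exc(A)$ is measured by packing dimension. Theorems A and B settle which conditions on the Hausdorff measure of a field guarantee the conclusion of \cite[Theorem A]{FHW}. They do not say that every zero-dimensional field fails. Proper Borel subfields of $\R$ have dimension zero by \cite{EM}, and we have not decided the following.

\begin{ques}
Does some proper Borel subfield of $\R$ satisfy the equivalent conditions of Theorem E?
\end{ques}

\end{document}
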